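\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{smallrep}{Representation by small lattices}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\mcr}{mcr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The size of a smallest congruence representation]
{The size of a smallest congruence representation of a finite
distributive lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
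For a finite poset $P$, let $\mu(P)$ be the least number of elements of
a lattice whose join-irreducible congruences form a copy of $P$. Let
$\mcr(n)$ be the largest value of $\mu(P)$ for $|P|=n$. Since 1997,
$\mcr(n)$ has been known to lie between constant multiples of
$n^2/\log n$ and $n^2$. We close this gap:

\begin{maintheorem}
$\mcr(n)\geq\lfloor n^2/4\rfloor-2n\log_2n$, for all $n\geq1$. Hence the
order of magnitude of $\mcr(n)$ is exactly $n^2$.
\end{maintheorem}

We also determine $\mu(P)$, up to a constant factor, whenever the
diagram of $P$ splits into connected pieces of bounded size, each
containing a maximal element. The answer is a classical graph parameter,
the profile of the diagram. Quadratic size is needed for almost all
posets, and even for some posets whose diagrams are cubic graphs. In
contrast, $\mu(P)=O(n^2/\sqrt{\log n})$ if $P$ has a largest element.
\end{abstract}

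\maketitle

\section*{Introduction}

By a theorem of R.\,P. Dilworth, every finite distributive lattice is
isomorphic to the congruence lattice $\Con L$ of a finite lattice $L$.
In \cite{GLS}, G.~Gr\"atzer, H.~Lakser, and E.\,T. Schmidt showed that
$L$ need not be large:

\begin{smallrep}
A finite distributive lattice with $n$ join-irreducible elements is
isomorphic to $\Con L$ for some planar lattice $L$ with $O(n^2)$
elements.
\end{smallrep}

Is there a more economical construction? A finite distributive lattice
$D$ is determined by its poset $\J(D)$ of join-irreducible elements, so
the question concerns the two functions
\begin{align*}
\mu(P)&=\min\{\,|L|\mid \J(\Con L)\cong P\,\},\\
\mcr(n)&=\max\{\,\mu(P)\mid |P|=n\,\}.
\end{align*}
G. Gr\"atzer, I. Rival, and N. Zaguia \cite{GRZ} proved that the
exponent $2$ cannot be lowered. Y. Zhang \cite{Zha} gave a lower bound
for $\mcr(n)$ of order $n^2/\log^2n$, and G. Gr\"atzer and D.~Wang
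\cite{GWa} gave one of order $n^2/\log n$. The latter order also follows
from the result of R. Freese \cite{Fre} that $\J(\Con L)$ has
$O(|L|\log|L|)$ covering pairs. To our knowledge, these bounds have not
been improved; the subject is surveyed in \cite[Chapter~9]{CFL}.

In this paper, we remove the logarithm. We prove that
\begin{equation}\label{Eq:Main}
\mcr(n)\geq\lfloor n^2/4\rfloor-2n\log_2n,
\end{equation}
so the construction of \cite{GLS} is optimal up to a constant factor;
see Corollary~\ref{C:Main}. More generally, a representation of $P$
needs one element for every covering pair of $P$ whose upper member is
maximal, apart from an error term $O(n\log n)$; see
Theorem~\ref{T:Covers}. It follows that almost all posets require
quadratic size. We do not determine the asymptotic constant of
$\mcr(n)$.

One would also like to know $\mu(P)$ for an individual poset. If a
representation is measured by $|\J(L)|$ instead of $|L|$, this problem
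was solved by G. Gr\"atzer and F. Wehrung \cite{GWe}, whose formula
involves the maximal elements of $P$ and their lower covers. For $|L|$,
the maximal elements are again decisive, but the answer depends on how
well the whole diagram of $P$ can be arranged along a line. We prove
that
\begin{equation}\label{Eq:Profile}
\frac{\pr(P)}{8\kappa(P)^2}\leq\mu(P)\leq176\pr(P);
\end{equation}
see Theorems~\ref{T:Lower} and~\ref{T:Upper}. Here $\pr(P)$ is the
\emph{profile} of the diagram, and $\kappa(P)$ is the least $k$ such
that the diagram splits into connected pieces with at most $k$ elements,
each containing a maximal element. Thus \eqref{Eq:Profile} gives the
order of magnitude of $\mu(P)$ for all posets whose principal hereditary
subsets have bounded size, and for all posets of length one with regular
diagrams. In particular, a poset with only $3n/2$ covering pairs may
require quadratic size, see Corollary~\ref{C:Cubic}.

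The factor $\kappa(P)$ cannot be omitted from \eqref{Eq:Profile}. In
Theorem~\ref{T:Top}, we show that a poset with a largest element never
requires more than $O(n^2/\sqrt{\log n})$ elements. Adding a largest
element to the poset that proves \eqref{Eq:Main} lowers the order of
$\mu$ to exactly $n^2/\log n$, see Example~\ref{Ex:Top}. So
\eqref{Eq:Main} cannot be obtained from the number of covering pairs
alone.

The logarithm in the earlier bounds comes from the fact that an element
of $L$ has at most $\log_2|L|$ upper covers generating independent
congruences. We use this fact too, but only once for each element of
$P$. The concept that makes this possible is the \emph{shadow} of a
join-irreducible congruence in the quotient of $L$ that retains only the
maximal ones. A shadow is connected, so a further quotient contracts it
to a point while collapsing few congruences.

\section{Basic concepts}

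All lattices and posets are finite, and the posets to be represented are
nonempty. The \emph{diagram} of a poset is its undirected covering
graph; the words \emph{adjacent} and \emph{connected} refer to this
graph and its induced subgraphs. We write $\HH(P)$ for the lattice of
hereditary subsets of $P$, and $j_*$ for the lower cover of a
join-irreducible element $j$.

Let $L$ be a lattice and put $P=\J(\Con L)$. An \emph{edge} of $L$ is a
covering pair $x\prec y$. It is an \emph{upper edge} at $x$ and a
\emph{lower edge} at $y$. Its \emph{color} is $\con(x,y)$, the least
congruence collapsing it; an edge of color $p$ is a \emph{$p$-edge}. We
use the following standard facts, see \cite{FJN,CFL}.

\begin{enumerate}
\item[(F1)] The colors are exactly the elements of $P$. Assigning to a
congruence the set of colors below it is an isomorphism from $\Con L$
onto $\HH(P)$. In particular, a color below a join of congruences is
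below one of them.

\item[(F2)] Perspective intervals generate the same congruence. If
$x\prec y$ and $j$ is minimal subject to $j\leq y$ and $j\nleq x$, then
$j$ is join-irreducible, $j_*\leq x$, and $[j_*,j]$ is perspective to
$[x,y]$.

\item[(F3)] For $Q\in\HH(P)$, let $L/Q$ be the quotient of $L$ by
$\bigvee Q$. Its poset of colors is naturally identified with $P-Q$. An
edge of $L$ whose color is not in $Q$ is mapped to an edge of the same
color. Conversely, if $X\prec Y$ in $L/Q$, then the largest element of
the block $X$ has an upper cover in $Y$.
\end{enumerate}

The next lemma is a form of the Technical Lemma of G. Gr\"atzer
\cite{Gtech}.

\begin{lemma}\label{L:Edges}
A set $E$ of edges of $L$ is the set of edges collapsed by some
congruence if and only if the following condition and its dual hold:
\begin{enumerate}
\item[\textup{(C)}] If $x\prec y$ belongs to $E$, $x\prec z$, and
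$z\ne y$, then all edges of $[z,y\vee z]$ belong to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, write $u\leq_Ev$ if $u\leq v$ and
some maximal chain of $[u,v]$ has all its edges in $E$. We show that
$u\leq_Ev$ implies $u\vee w\leq_Ev\vee w$, for all $w$. It is enough to
treat an edge $u\prec v$ in $E$, and we use downward induction on $u$.
We may assume that $w>u$. Choose $z$ with $u\prec z\leq w$. If $z=v$,
then $u\vee w=v\vee w$. Otherwise, by (C), the induction hypothesis
applies to the edges of a maximal chain of $[z,v\vee z]$, and it gives
$w\leq_Ev\vee w$. Dually, $\leq_E$ is preserved by meets.

Therefore, being joined by a path of edges from $E$ is a congruence.
Suppose that such a path joins $u$ to $v$, where $u\prec v$. The map
$t\mapsto(t\vee u)\wedge v$ sends some edge of the path onto $\{u,v\}$.
So $u\leq_Ev$, that is, $u\prec v$ belongs to $E$.
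\end{proof}

A covering pair of colors can be observed within one interval; compare
\cite{GRZ,Fre}.

\begin{lemma}\label{L:Cover}
If $q\prec p$ in $P$, then some interval of $L$ generates the congruence
$p$ and contains a $q$-edge.
\end{lemma}

\begin{proof}
Let $E$ consist of the edges whose color $r$ satisfies $r\leq p$ and
$r\ne q$. No congruence collapses exactly these edges. By
Lemma~\ref{L:Edges} and duality, we may assume that there are an edge
$x\prec y$ in $E$, of color $r$, say, and an upper cover $z\ne y$ of $x$
such that $[z,y\vee z]$ has an edge outside $E$. This interval is
perspective to $[x,y]$, so it generates $r$. The edge outside $E$ must
therefore have color $q$. Thus $q<r\leq p$, and so $r=p$.
\end{proof}

\section{The shadow of a color}\label{S:Shadow}

Let $L$ be a lattice with more than one element and put $P=\J(\Con L)$.
Let $A$ be the set of maximal elements of $P$, and define
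\[
B=P-A,\qquad K=L/B.
\]
The colors of $K$ form the antichain $A$.

\begin{definition}
The \emph{shadow} $S_p$ of a color $p\in P$ is the image in $K$ of the
set of all endpoints of $p$-edges of $L$.
\end{definition}

For $a\in A$, the shadow $S_a$ consists of the endpoints of the
$a$-edges of $K$. For $b\in B$, it consists of the blocks that contain a
$b$-edge.

\begin{proposition}\label{P:Shadow}
The shadows have the following properties:
\begin{enumerate}
\item[\textup{(i)}] $S_p$ is connected, for all $p\in P$.
\item[\textup{(ii)}] If $q\prec p$, then $S_p\cap S_q\ne\varnothing$.
\item[\textup{(iii)}] $\sum_{b\in B}|S_b|\leq|L|-|K|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $Q=\{\,q\in P\mid q<p\,\}$. Then $Q\subseteq B$, and $p$ is a
minimal color of $L/Q$. Let $V$ be the set of endpoints of the $p$-edges
of $L/Q$. The natural map onto $K$ sends $V$ onto $S_p$, and it sends
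each edge to an edge or to a point. So it suffices to prove that $V$ is
connected.

Let $W$ be a component of $V$, and let $E$ be the set of $p$-edges
within $W$. Suppose that $x\prec y$ belongs to $E$ and that
$x\prec z\ne y$. The interval $[z,y\vee z]$ generates $p$. Since $p$ is
minimal, all its edges have color $p$, so this interval is a connected
subset of $V$. It lies in $W$, because $z$ is adjacent to $x$. Thus $E$
satisfies (C), and it satisfies the dual condition for the same reason.
By Lemma~\ref{L:Edges}, some congruence collapses exactly the edges in
$E$. A congruence that collapses one $p$-edge collapses them all, so
$W=V$.

(ii) Take an interval as in Lemma~\ref{L:Cover}. Its image in $K$ meets
$S_q$. If $p\in B$, the image is a single point; it belongs to $S_p$,
because an interval generating the join-irreducible congruence $p$
contains a $p$-edge. If $p\in A$, the image is a nontrivial interval of
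$K$ all of whose edges have color $p$, so again it is contained in
$S_p$.

(iii) A block $X\in K$ is an interval of $L$. By (F2), applied to $X$,
each of its edges is perspective to $[j_*,j]$ for some $j\in\J(X)$. So
at most $|X|-1$ colors of $L$ occur in $X$; in other words, $X$ belongs
to at most $|X|-1$ of the sets $S_b$. Now sum over~$X$.
\end{proof}

\section{Lattices whose colors form an antichain}

In this section, $K$ is any lattice whose colors form an antichain $A$.
We call $Y\subseteq A$ a \emph{fan} if some element of $K$ has an upper
edge of each color in $Y$. Two distinct colors \emph{cross} if they form
a fan. The following count is modeled on the correspondence between the
elements of a distributive lattice and the antichains of its
join-irreducible elements.

\begin{lemma}\label{L:Fans}
There are at most $|K|$ fans. In particular, the edges with a given
endpoint have at most $2\log_2|K|$ colors.
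\end{lemma}

\begin{proof}
Let $Y$ be a fan, with $a$-edges $x\prec y_a$, for $a\in Y$. For each of
these edges choose $j_a$ as in (F2), and put $z=\bigvee_{a\in Y}j_a$. We
show that $Y$ is the set of colors of the lower edges at $z$. Then $z$
determines $Y$, and the first statement follows.

Let $w\prec z$. Then $j_a\nleq w$, for some $a\in Y$. The congruence
$\con(w,z)$ collapses $[w\wedge j_a,j_a]$, so it contains $a$. Since the
colors form an antichain, $\con(w,z)=a$.

Conversely, let $a\in Y$, and put
$z'=(j_a)_*\vee\bigvee_{c\in Y-\{a\}}j_c$. If $z'=z$, then
\[
y_a=x\vee j_a\leq x\vee\bigvee_{c\in Y-\{a\}}y_c,
\]
whence $a\leq\bigvee(Y-\{a\})$, contrary to (F1). So $z'<z$. Since $a$
collapses $[z',z]$, there is a lower edge of color $a$ at $z$.

Every subset of a fan is a fan, so a fan has at most $\log_2|K|$
elements. This and the dual statement give the last assertion.
\end{proof}

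For $x\in K$ and $a\in A$, let $x_a$ be the image of $x$ in
$K/(A-\{a\})$. If $x\prec y$ is an $a$-edge, then $x_a<y_a$, while
$x_c=y_c$ for all $c\ne a$. The next lemma says that of two colors that
do not cross, one precedes the other.

\begin{lemma}\label{L:Precede}
Let $a$ and $c$ be distinct colors that do not cross. Then, possibly
after interchanging $a$ and $c$, every $x\in K$ satisfies $x_a=1$ or
$x_c=0$.
\end{lemma}

\begin{proof}
By (F3), the colors $a$ and $c$ do not cross in $K/(A-\{a,c\})$ either.
So we may assume that $A=\{a,c\}$, and that there is an upper edge of
color $a$ at $0$. Let $[0,z]$ be the block of the congruence $a$
containing $0$.

Suppose that $x$ is incomparable with $z$. Then $x\wedge z$ has an upper
cover in $[0,z]$, which gives an $a$-edge. It also has an upper cover
below or equal to $x$; this one lies outside $[0,z]$, so it gives a
$c$-edge. This is a contradiction. Hence $K=[0,z]\cup[z,1]$, and the
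edges of $[0,z]$ satisfy the conditions of Lemma~\ref{L:Edges}.
Consequently, they are the only $a$-edges, and all edges of $[z,1]$ have
color $c$. So $x\leq z$ implies $x_c=0$, and $x\geq z$ implies $x_a=1$.
\end{proof}

\section{The quadratic lower bound}

For a poset $P$, let $\gamma(P)$ be the number of covering pairs
$b\prec a$ in which $a$ is maximal.

\begin{theorem}\label{T:Covers}
Let $P$ be a poset with $n$ elements, $k$ of which are not maximal. Then
\[
\mu(P)\geq\gamma(P)-4k\log_2n.
\]
\end{theorem}

\begin{proof}
Let $P=\J(\Con L)$, and keep the notation of Section~\ref{S:Shadow}.

\begin{claim}
An element $b\in B$ has at most $|S_b|-1+2\log_2|K|$ upper covers in
$A$.
\end{claim}

\begin{proof}
By Proposition~\ref{P:Shadow}(i), $S_b$ has a spanning tree consisting
of edges of $K$. Let $Y\subseteq A$ be the set of colors of these edges;
then $|Y|\leq|S_b|-1$. The image of $S_b$ in $K/Y$ is a single element
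$z$, and the colors of $K/Y$ form the antichain $A-Y$.

Let $a\in A-Y$ cover $b$. By Proposition~\ref{P:Shadow}(ii), some
$a$-edge of $K$ has an endpoint in $S_b$. Its image is an $a$-edge of
$K/Y$ with endpoint $z$. By Lemma~\ref{L:Fans}, there are at most
$2\log_2|K/Y|$ such colors $a$.
\end{proof}

Summing over $b\in B$ and using Proposition~\ref{P:Shadow}(iii), we get
\[
\gamma(P)\leq|L|+2k\log_2|L|.
\]
This proves the theorem if $|L|\leq n^2$. Otherwise, $|L|>\gamma(P)$ and
there is nothing to prove.
\end{proof}

Let $P_{m,k}$ be the poset that consists of an $m$-element antichain
placed entirely above a $k$-element antichain. Then
$\gamma(P_{m,k})=mk$. Taking $m=\lceil n/2\rceil$ and
$k=\lfloor n/2\rfloor$, and using the upper bound of \cite{GLS} (or
Lemma~\ref{L:Block} below), we obtain our main result:

\begin{corollary}\label{C:Main}
$\mcr(n)\geq\lfloor n^2/4\rfloor-2n\log_2n$, for all $n\geq1$.
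Consequently, $\mcr(n)$ lies between two positive constant multiples of
$n^2$.
\end{corollary}

\begin{corollary}\label{C:Almost}
Almost all partial orders $P$ on $\{1,\dots,n\}$ satisfy
\[
\mu(P)\geq(1/16-o(1))n^2.
\]
\end{corollary}

\begin{proof}
By D.\,J. Kleitman and B.\,L. Rothschild \cite{KR}, almost every such
order has three levels, and its top level has $(1/4+o(1))n$ elements,
each covering $(1/4+o(1))n$ elements of the middle level. Now apply
Theorem~\ref{T:Covers}.
\end{proof}

To see how accurate Theorem~\ref{T:Covers} is, we use a version of the
doubling construction of A. Day \cite{Day}. Let $K$ be a lattice, let
$F$ be a nonempty, convex, connected subset of $K$, and let $C$ be a
chain with $k\geq1$ edges. Put
\[
K[F,C]=(K-F)\cup(F\times C),
\]
with the natural projection $\pi$ onto $K$. Let $x\leq y$ mean that
$\pi x\leq\pi y$ and, if both elements lie in $F\times C$, that their
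second coordinates are in the same relation. By convexity, this is a
partial order.

\begin{lemma}\label{L:Double}
$K[F,C]$ is a lattice and $\pi$ is a homomorphism. The kernel of $\pi$
collapses exactly $k$ colors, one for each edge of $C$, and these colors
are minimal.
\end{lemma}

\begin{proof}
Put $z=\pi x\vee\pi y$. If $z\notin F$, then $z$ is the join of $x$ and
$y$. If $z\in F$, the join is $(z,r)$, where $r$ is the largest second
coordinate of those of $x$, $y$ that lie in $F\times C$, and $r=0$ if
neither does. Meets are dual. These formulas show that $\pi$ is a
homomorphism, and that for each edge of $C$ there is a congruence
collapsing just the copies of that edge. Copies over adjacent elements
of $F$ are perspective, so all the copies have the same color.
\end{proof}

\begin{example}\label{Ex:Sharp}
Let $m\geq2$ and $k\geq1$. Then
\begin{enumerate}
\item[\textup{(i)}] $\mu(P_{m,k})\leq(m+1)k+(m/2+1)^2$;
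\item[\textup{(ii)}] $\mu(P_{m,k})\leq2^m+k$.
\end{enumerate}
\end{example}

\begin{proof}
In both cases we form $K[F,C]$, where $K$ is distributive of length $m$
and $C$ has $k$ edges. This lattice has $|K|+k|F|$ elements. By
Lemma~\ref{L:Double} and (F3), it represents $P_{m,k}$ provided that
each of the $m$ colors of $K$ collapses a copy of $C$.

(i) Put $v=\lfloor m/2\rfloor$, and let
\[
K=\{0,\dots,m-v\}\times\{0,\dots,v\},\qquad
F=\{\,(i,j)\in K\mid v\leq i+j\leq v+1\,\}.
\]
Then $F$ is a zigzag with $m+1$ elements and with one edge of each color
of $K$. Given a color $a$, we may assume, by duality, that $F$ contains
distinct $x,x'\prec y$, where $x'\prec y$ has color $a$. Note that
$x\wedge x'\notin F$. Meeting the $a$-edge $(x',1)\prec(y,1)$ with
$(x,1)$, we see that $a$ collapses $[x\wedge x',(x,1)]$. This interval
contains $\{x\}\times C$.

(ii) Let $K$ be Boolean and let $F=\{t\}$, for an atom $t$. If $t'$ is
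another atom, then $0$, $(t,0)$, $(t,1)$, $t'$, $t\vee t'$ form a
pentagon. So the colors of $0\prec(t,0)$ and of $0\prec t'$ both
collapse $\{t\}\times C$.
\end{proof}

By (i) and Theorem~\ref{T:Covers},
\[
\mu(P_{m,k})=(1+o(1))mk,\quad\text{if }m/\log k\to\infty
\text{ and }m/k\to0.
\]
So the coefficient of $\gamma(P)$ in Theorem~\ref{T:Covers} is best
possible. By (ii), with $k=2^m$, the order of the error term is also
best possible; compare \cite{Fre}.

\section{The profile of the diagram}

\begin{definition}
Given an enumeration $p_1,\dots,p_n$ of a poset $P$, put
\[
V_i=\{p_i\}\cup\{\,p_j\mid j<i\text{ and }p_j
\text{ is adjacent to some }p_l\text{ with }l\geq i\,\}.
\]
The \emph{profile} $\pr(P)$ is the minimum of $\sum_i|V_i|$ over all
enumerations. We denote by $\kappa(P)$ the least $k$ such that $P$ has a
partition into connected subsets with at most $k$ elements, each
containing a maximal element of $P$.
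\end{definition}

The number $\pr(P)-n$ is the profile of the diagram in the usual sense
of graph theory, see \cite{DPS}. We first show that every representation
of $P$ yields an arrangement of $P$ along a line.

\begin{lemma}\label{L:Layout}
Let $P=\J(\Con L)$ and let $A$ be its set of maximal elements. There are
nonempty intervals of integers $I_p$, for $p\in P$, and distinct
integers $f(a)\in I_a$, for $a\in A$, such that
$I_p\cap I_q\ne\varnothing$ whenever $q\prec p$, and
\[
\sum_{p\in P}|I_p|\leq2|L|.
\]
\end{lemma}

\begin{proof}
In the notation of Section~\ref{S:Shadow}, define
\[
h(x)=|\{\,a\in A\mid x_a=1\,\}|\quad\text{for }x\in K,
\qquad I_p=h(S_p).
\]
Along an edge, $h$ increases by $0$ or $1$. By
Proposition~\ref{P:Shadow}, each $I_p$ is an interval, the intervals of
a covering pair meet, and $\sum_{b\in B}|I_b|\leq|L|-|K|$.

Fix a maximal chain of $K$. For $a\in A$, let $f(a)=h(y)$, where $y$ is
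the least element of the chain with $y_a=1$. The edge of the chain
ending at $y$ has color $a$, and $h$ increases along it. So
$f(a)\in I_a$, and $f$ is one-to-one.

Let $d_a$ be the number of colors of $K$ that cross $a$. Suppose that
$c\ne a$ does not cross $a$. Every $a$-edge $u\prec v$ of $K$ satisfies
$u_a\ne1$, $v_a\ne0$, and $u_c=v_c$. By Lemma~\ref{L:Precede}, either
$u_c=v_c=0$ for all such edges, or $u_c=v_c=1$ for all of them. Thus
$x_c$ is constant on $S_a$, and therefore $|I_a|\leq d_a+2$. Counting
the fans with one or two elements, we get from Lemma~\ref{L:Fans} that
\[
\sum_{a\in A}|I_a|\leq2\Bigl(|A|+\frac12\sum_{a\in A}d_a\Bigr)\leq2|K|.
\]
The total is at most $|L|+|K|\leq2|L|$.
\end{proof}

\begin{theorem}\label{T:Lower}
Let $P$ be a poset with $n$ elements.
\begin{enumerate}
\item[\textup{(i)}] $\mu(P)\geq\pr(P)/(8\kappa(P)^2)$.
\item[\textup{(ii)}] If $P$ has no three-element chain, then
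$\mu(P)\geq\pr(P)^2/(50n^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P=\J(\Con L)$, and take $I_p$ and $f$ from Lemma~\ref{L:Layout}.

(i) Put $k=\kappa(P)$, and let $P_1,\dots,P_t$ be a corresponding
partition. Since $P_s$ is connected, $N_s=\bigcup_{p\in P_s}I_p$ is an
interval. We have $\sum_s|N_s|\leq2|L|$, and $f$ provides distinct
integers $f_s\in N_s$. Number the pieces so that $\min N_s$ is
nondecreasing, and let $d_s$ be the number of indices $r\geq s$ such
that $N_r$ meets $N_s$. These indices are $s,s+1,\dots,s+d_s-1$.

If $N_r$ meets $N_s$ and $|N_r|\leq|N_s|$, then
$|f_r-f_s|\leq2(|N_s|-1)$. For a given $s$, there are at most
$4(|N_s|-1)$ such indices $r\ne s$. Counting each intersecting pair at
its longer member, we obtain
\[
\sum_sd_s\leq\sum_s\bigl(1+4(|N_s|-1)\bigr)\leq8|L|.
\]
Enumerate $P$ by listing $P_1$, then $P_2$, and so on. An element of
$P_s$ has no neighbor in a piece after $P_{s+d_s-1}$, so it belongs to
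at most $kd_s$ of the sets $V_i$. Hence
$\pr(P)\leq k^2\sum_sd_s\leq8k^2|L|$.

(ii) Put $\ell=\sqrt{2|L|}\geq2$. Call $p$ \emph{long} if $|I_p|>\ell$,
and \emph{short} otherwise. There are fewer than $\ell$ long elements.
For short $p$, put $g(p)=f(p)$ if $p$ is maximal, and
$g(p)=\max I_p+\ell$ otherwise. If $b\prec a$ are both short, then $a$
is maximal and $I_a$ meets $I_b$, so
\[
0<g(b)-g(a)<3\ell.
\]
List the long elements first, and then the short ones with $g$
nondecreasing. By the displayed inequality, a short element $p\ne p_i$
of $V_i$ is maximal and satisfies $g(p_i)-3\ell<f(p)\leq g(p_i)$. There
are at most $3\ell+1$ such elements. So $|V_i|\leq4\ell+2\leq5\ell$, and
$\pr(P)\leq5n\sqrt{2|L|}$.
\end{proof}

For the converse, we glue together small lattices of the kind
constructed in \cite{GLS}. We repeat that construction, because we need
to control two boundary chains.

\begin{lemma}\label{L:Block}
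Let $W$ be a poset with $w\geq1$ elements, and let $U$ and $U'$ be
lists, possibly empty, of distinct elements of $W$. There is a lattice
$M$ with at most $11w^2$ elements and with poset of colors $W$, which
has an ideal and a filter that are chains colored, from bottom to top,
by $U$ and by $U'$, respectively.
\end{lemma}

\begin{proof}
Let $C$ be a chain whose first edges are labeled by $U$, followed, for
each $p\in W$, by two consecutive edges labeled $p$. Let $c_p$ be the
element between these two edges. Let $C'$ be a chain with one edge
labeled by each element of $W$, ending with the list $U'$. The edges of
$C\times C'$ inherit these labels.

To each covering square of $C\times C'$ with four equal labels, add a
third middle element. For each pair $q<p$ in $W$, subdivide the edge
labeled $q$ in $\{c_p\}\times C'$ by a new element. New edges get the
label of the square or of the subdivided edge. The new elements are
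doubly irreducible, so we obtain a lattice $M$ with $C\times C'$ as a
sublattice, and
\[
|M|\leq(3w+1)(w+1)+3w+\binom w2\leq11w^2.
\]
The chain $C\times\{0\}$ is an ideal of $M$ and $\{1\}\times C'$ is a
filter. So it remains to prove that the labels are the colors.

Each covering square of $C\times C'$ spans an interval of $M$, which we
call a cell. A cell is a square, or an $M_3$ with a single label, or a
pentagon. In a pentagon, the two sides are labeled, from the bottom,
$q,q,p$ and $p,q$, or dually, where $q<p$. Two distinct upper covers of
an element of $M$ lie in one cell and join to its top, and dually.
Inspecting the three kinds of cells, we see that for each $Q\in\HH(W)$
the edges with labels in $Q$ satisfy the conditions of
Lemma~\ref{L:Edges}.

Conversely, all copies in $C\times C'$ of an edge of $C$, or of $C'$,
generate the same congruence of $M$. The cells $M_3$ identify the
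congruence of each edge of $C$ with that of the equally labeled edge of
$C'$. Each half of a subdivided edge is perspective to the opposite
side in one of the two adjacent pentagons. So edges with equal labels
have equal colors. Finally, if $q<p$, a pentagon shows that collapsing
the label $p$ collapses the label $q$. Thus the congruences of $M$ are
exactly those given by the sets $Q\in\HH(W)$.
\end{proof}

\begin{theorem}\label{T:Upper}
$\mu(P)\leq176\pr(P)$, for every poset $P$.
\end{theorem}

\begin{proof}
Take an enumeration $p_1,\dots,p_n$ that attains $\pr(P)$, and put
$w_i=|V_i|$. Then $w_1=1$ and $V_{i+1}\subseteq V_i\cup\{p_{i+1}\}$.
Define $i_1=1$ and $i_{s+1}=i_s+w_{i_s}$, as long as this number is at
most $n$. For the resulting indices $i_1,\dots,i_t$, put
\[
W_s=\bigcup\{\,V_i\mid i_s\leq i<i_s+w_{i_s},\ i\leq n\,\}.
\]
Then $|W_s|\leq2w_{i_s}$. For each $p\in P$, the indices $s$ with
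$p\in W_s$ form a nonempty interval. Each covering pair of $P$ is
contained in some $W_s$.

\begin{claim}
$\sum_s|W_s|^2\leq16\pr(P)$.
\end{claim}

\begin{proof}
Let $s<t$ and put $w=w_{i_{s+1}}$. Since $w_{i+1}\leq w_i+1$ for all
$i$, we have $w\leq2w_{i_s}$. If $0\leq d<w/2$, then $i=i_{s+1}-d$
satisfies $i>i_s$ and $w_i\geq w-d>w/2$. There are at least $w/2$ such
indices, so
\[
w^2\leq4\sum_{i_s<i\leq i_{s+1}}w_i.
\]
Together with $w_1=1$, this gives $\sum_sw_{i_s}^2\leq4\pr(P)$.
\end{proof}

Put $W_0=W_{t+1}=\varnothing$. Apply Lemma~\ref{L:Block} to the subposet
$W_s$, with $U=W_{s-1}\cap W_s$ and $U'=W_s\cap W_{s+1}$, both listed in
the order of the enumeration. We obtain lattices $M_1,\dots,M_t$. Form
$L$ by successive Hall--Dilworth gluings, identifying the distinguished
filter of $M_s$ with the distinguished ideal of $M_{s+1}$. By the claim,
$|L|\leq176\pr(P)$.

The congruences of a gluing correspond to the pairs of congruences of
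the two lattices that agree on their common part; see \cite{CFL}, or use
Lemma~\ref{L:Edges}. So the congruences of $L$ correspond to the
sequences of sets $Q_s\in\HH(W_s)$ in which $Q_s$ and $Q_{s+1}$ agree on
$W_s\cap W_{s+1}$. Since each element of $P$ lies in consecutive sets
$W_s$, such a sequence has the form $Q_s=Q\cap W_s$, for a unique
$Q\subseteq P$. Since each covering pair lies in some $W_s$, the sets
$Q$ that occur are exactly the hereditary ones. Hence
$\Con L\cong\HH(P)$.
\end{proof}

\begin{corollary}\label{C:Profile}
The ratio $\mu(P)/\pr(P)$ lies between two positive constants on each of
the following classes:
\begin{enumerate}
\item[\textup{(i)}] the posets whose principal hereditary subsets have
at most $k$ elements, for a fixed $k$;
\item[\textup{(ii)}] the posets of length one whose diagram is regular,
of any degree.
\end{enumerate}
Moreover, for arbitrary $n$-element posets $P_n$ of length one,
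$\mu(P_n)=o(n^2)$ if and only if $\pr(P_n)=o(n^2)$.
\end{corollary}

\begin{proof}
In (i), choose an upper cover of each nonmaximal element. This splits
$P$ into trees rooted at the maximal elements, so $\kappa(P)\leq k$. In
(ii), the diagram is a regular bipartite graph, so it has a perfect
matching, and $\kappa(P)\leq2$. All the assertions now follow from
Theorems~\ref{T:Lower} and~\ref{T:Upper}.
\end{proof}

\begin{corollary}\label{C:Cubic}
There are a constant $\delta>0$ and arbitrarily large posets $P$ of
length one whose diagrams are cubic graphs and which satisfy
$\mu(P)\geq\delta|P|^2$.
\end{corollary}

\begin{proof}
For some $\varepsilon>0$, there are arbitrarily large bipartite cubic
graphs in which at least $\varepsilon|X|$ edges leave every set $X$ of
at most half of the vertices. For instance, one can take the cubic
Ramanujan graphs of \cite{MSS}. Regard such a graph, with $n$ vertices,
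as the diagram of a poset $P$ of length one. For every enumeration,
$|V_i|\geq\varepsilon i/3$ for $i\leq n/2$. Thus
$\pr(P)\geq\varepsilon n^2/24$, and Corollary~\ref{C:Profile} applies.
\end{proof}

\section{Posets with a largest element}

If $P$ has a largest element, then many lattices can be placed side by
side between a common zero and unit. This idea is used by G. Gr\"atzer
\cite{Gprinc} to represent bounded posets by principal congruences. We
need a more flexible form of it.

Let $F_1,\dots,F_s$ be lattices, $s\geq1$. A \emph{link} is an
isomorphism from an ideal or a filter of some $F_i$ onto an ideal or a
filter of some $F_j$, where $j\ne i$. Its \emph{size} is the size of its
domain. Given a set of links, a family of congruences
$\theta_i\in\Con F_i$ is \emph{compatible} if each link carries the
restriction of $\theta_i$ onto the restriction of $\theta_j$.

\begin{lemma}\label{L:Links}
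Let $N$ be the sum of the sizes of the lattices $F_i$ and of the links.
There is a lattice $L$ with at most $3N+4$ elements such that $\Con L$
is isomorphic to the poset of compatible families with a new largest
element added.
\end{lemma}

\begin{proof}
We first replace the data by a bipartite graph with \emph{lower} and
\emph{upper} vertices. Each vertex $v$ carries a lattice $G_v$. For
adjacent vertices $u$ and $v$, with $u$ lower, there is an isomorphism
$\iota_{uv}$ from a filter of $G_u$ onto an ideal of $G_v$.

For each $i$, take a lower and an upper copy of $F_i$, joined by the
identity map. Also join the lower copy, along its filter $\{1\}$, to a
new upper vertex carrying a one-element lattice. Replace each link by a
path whose inner vertices carry copies of the linked interval. At either
end, attach the path to the lower copy if the interval is taken as a
filter, and to the upper copy if it is taken as an ideal. Use two or
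three inner vertices, so that lower and upper vertices alternate.

The lattices $G_v$ have at most $3N$ elements in all, and the compatible
families are unchanged, up to the obvious identification. The graph has
no $4$-cycle, because a cycle uses at least two of the paths. Of any two
adjacent vertices, at least one has another neighbor.

If $\iota_{uv}$ maps $[f,1]$ onto $[0,g]$, define
\[
\varphi_{uv}(x)=\iota_{uv}(x\vee f),\qquad
\psi_{uv}(y)=\iota_{uv}^{-1}(y\wedge g),
\]
for $x\in G_u$ and $y\in G_v$. Then $\varphi_{uv}(x)\leq y$ if and only
if $x\leq\psi_{uv}(y)$; in this case, we put $x<y$. Together with the
orders of the $G_v$, this orders their disjoint union. Form $L$ by
adding two elements $c$, $c'$ incomparable with all others, and then a
zero and a unit.

Each $G_v$ retains its joins in $L$. For $x\in G_u$ and $y\in G_v$,
where $u$ is lower and adjacent to $v$, the join is
$\varphi_{uv}(x)\vee y$. For $x\in G_u$ and $x'\in G_{u'}$, where $u$
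and $u'$ are distinct lower vertices with a common neighbor $v$, the
join is $\varphi_{uv}(x)\vee\varphi_{u'v}(x')$; here $v$ is unique. Any
other two incomparable elements have join $1$. Meets are dual. So $L$ is
a lattice.

The maps $\varphi_{uv}$ and $\psi_{uv}$ preserve any compatible family.
By the formulas above, such a family defines a congruence of $L$, with
$0$, $1$, $c$, $c'$ as singleton blocks. Conversely, every congruence of
$L$ restricts to a compatible family, because $\iota_{uv}$ is the join
with the zero of $G_v$ and its inverse is the meet with the unit of
$G_u$.

It remains to show that a congruence collapses all of $L$ if it
collapses an edge $x\prec y$ not contained in any $G_v$. Every element
of $L$ lies in a sublattice $M_3$ that contains $0$, $1$, $c$, $c'$. So
it suffices to find a nontrivial block containing $0$ or $1$, and we may
assume that $x\in G_u$ and $y\in G_v$. By duality, we may also assume
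that $v$ has a neighbor $u'\ne u$. Then $z=\psi_{u'v}(y)$ satisfies
$z\wedge y=z$ and $z\wedge x=0$, so $z$ is congruent to $0$.
\end{proof}

Let $P$ have a largest element $1$, and put $P'=P-\{1\}$; assume that
$P'\ne\varnothing$. A \emph{rectangle} is a pair $(T,R)$ of nonempty
subsets of $P'$ such that $q<p$ for all $q\in R$ and $p\in T$. We say
that it \emph{contains} these pairs.

\begin{lemma}\label{L:Rect}
Let $k\geq1$ be an integer. Let $\mathcal R$ be a set of rectangles
$(T,R)$ with $|R|\leq2^k$, such that every covering pair of $P'$ is
contained in one of them. Then
\[
\mu(P)=O\Bigl(|P|+\sum_{(T,R)\in\mathcal R}2^k\bigl(k+|T|/k\bigr)\Bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:Links} to lattices whose edges are labeled by
elements of $P'$. For each $p\in P'$, take a two-element chain $E_p$
labeled $p$. For each $(T,R)\in\mathcal R$, add the following lattices
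and links.

First, take a chain $C$ with one edge labeled by each element of $R$.
Cut it into a lower and an upper half, whose lengths differ by at most
one. These are an ideal and a filter; link each to a new copy of itself.
Continue with the copies until single edges are reached, and link these
to the corresponding chains $E_p$. There are at most $k$ rounds of
halving, so the total size is $O(2^kk)$.

Second, split $T$ into $\lceil|T|/k\rceil$ nonempty sets $T'$ with at
most $k$ elements. For each $T'$, take the lattice $K[\{t\},C]$ of
Example~\ref{Ex:Sharp}(ii), where $K$ is Boolean with $|T'|+1$ atoms.
Its minimal colors are labeled by $R$. Label its maximal colors by
elements of $T'$, using each at least once. Each maximal color is the
color of an upper edge at $0$; link this two-element ideal to the
corresponding $E_p$. Link the ideal $\{0\}\cup(\{t\}\times C)$ to a new
copy of itself, and link the filter of nonzero elements of that copy to
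the chain $C$ of the first step. The size for each $T'$ is $O(2^k)$.

In a compatible family, any edge labeled $p$ is collapsed if and only if
$E_p$ is. So the family is determined by the set $Q\subseteq P'$ of
collapsed labels. The chains impose no condition on $Q$. By
Example~\ref{Ex:Sharp}(ii), the other lattices impose exactly the
conditions that $Q\cap T\ne\varnothing$ implies $R\subseteq Q$, for
$(T,R)\in\mathcal R$. These hold if and only if $Q\in\HH(P')$. Adding a
largest element to $\HH(P')$ gives $\HH(P)$.
\end{proof}

To choose the rectangles, we use the method of O.\,B. Lupanov
\cite{Lup} for decomposing a Boolean matrix.

\begin{theorem}\label{T:Top}
Let $P$ be a poset with a largest element, with $n\geq2$ elements and
$e$ covering pairs. Then
\[
\mu(P)=O\bigl(\min\{e,\ n^2/\sqrt{\log n}\}\bigr).
\]
\end{theorem}

\begin{proof}
For the bound $O(e)$, apply Lemma~\ref{L:Rect} with $k=1$ and one
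rectangle for each covering pair of $P'$, and note that $e\geq n-1$.

For the other bound, we may assume that $n\geq4$. Put
$h=\lfloor\frac12\log_2n\rfloor$ and $k=\lceil\sqrt h\,\rceil$; then
$2^{h+k}\leq n$. Split $P'$ into at most $\lceil n/h\rceil$ sets $X$
with at most $h$ elements. For each $X$ and each nonempty
$T\subseteq X$, consider the elements $q\in P'$ with
\[
\{\,p\in X\mid q<p\,\}=T.
\]
Split them into as few sets $R$ as possible with $|R|\leq2^k$. The
resulting rectangles $(T,R)$ contain all pairs $q<p$ of $P'$. For each
$X$, their number is at most $n/2^k+2^h\leq2n/2^k$. By
Lemma~\ref{L:Rect},
\[
\mu(P)=O\Bigl(n+\frac nh\cdot n\Bigl(k+\frac hk\Bigr)\Bigr)
=O\bigl(n^2/\sqrt h\bigr).\qedhere
\]
\end{proof}

In particular, the posets of Corollary~\ref{C:Cubic} have
representations of linear size once a largest element is added. For the
posets used in Corollary~\ref{C:Main}, the saving is exactly a
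logarithm:

\begin{example}\label{Ex:Top}
Let $P$ be obtained by adding a largest element to $P_{m,m}$, where
$m\geq2$. Then $\mu(P)$ lies between two positive constant multiples of
$m^2/\log m$.
\end{example}

\begin{proof}
For the upper bound, apply Lemma~\ref{L:Rect} with a single rectangle
and $k=\lceil\log_2m\rceil$. For the lower bound, $P$ has more than
$m^2$ covering pairs, while $\J(\Con L)$ has $O(|L|\log|L|)$ of them, by
\cite{Fre}.
\end{proof}

\section{Open problems}

\begin{problem}
Does $\mcr(n)/n^2$ converge? If so, what is the limit?
\end{problem}

By Corollary~\ref{C:Main}, the lower limit is at least $1/4$. For
$n=2m$, Example~\ref{Ex:Sharp}(i) shows that the poset $P_{m,m}$ cannot
give more than $5/16$.

\begin{problem}
Find the order of magnitude of the largest value of $\mu(P)$, for
$n$-element posets $P$ with a largest element.
\end{problem}

By Theorem~\ref{T:Top} and Example~\ref{Ex:Top}, it lies between
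$n^2/\log n$ and $n^2/\sqrt{\log n}$.

\begin{problem}
How few maximal elements can a poset have if it requires a
representation of quadratic size?
\end{problem}

All our quadratic examples have a number of maximal elements
proportional to~$n$.

\begin{problem}
Find a combinatorial parameter that determines $\mu(P)$ up to a constant
factor, for all posets $P$. Is the exact computation of $\mu(P)$
NP-hard?
\end{problem}

The least possible number of join-irreducible elements in a
representation can be computed in linear time, by \cite{GWe}.

\end{document}
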